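\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\title{A Shephard--Todd theorem without groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arrangements in a quadratic or Hermitian space in which two hyperplanes are orthogonal whenever their intersection lies in no third one. No symmetry, integrality or positivity is assumed. We classify the irreducible arrangements of this kind in characteristic zero and rank at least $90$: they are braid arrangements, monomial arrangements, or come from orthocentric point sets. Consequently, in these ranks all complex $\vee$-systems and all complex locus configurations are classified. Over the reals, the first two families are the arrangements of the classical strongly symmetric smooth toric varieties.
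\end{abstract}

\maketitle

\section{Introduction}

Several classifications of arrangements of hyperplanes end in the same way: there are exceptions in small rank, and only the classical series survive in large rank. For the mirrors of finite unitary reflection groups this is the theorem of Shephard and Todd \cite{ST}. For crystallographic arrangements it is due to Cuntz and Heckenberger \cite{CH}, and Cuntz, Ren and Trautmann \cite{CRT} turned that result into a classification of the strongly symmetric smooth toric varieties. The generalized root systems of Serganova \cite{Se} and of Dimitrov and Fioresi \cite{DF}, \cite{CM} follow the same pattern. In each of these cases one has a group, a groupoid or a lattice to work with.

For other relatives of root systems no such tool is given. Two prominent examples are the $\vee$-systems, which describe logarithmic solutions of the WDVV equations \cite{Ve}, \cite{FV}, and the locus configurations, which give Schr\"odinger operators related to Huygens' principle \cite{CFV}. Their classification has been a problem since they were introduced in 1999. Recent progress on $\vee$-systems \cite{BPV}, \cite{Fin} concerns the Euclidean case, where the chambers of a real arrangement are available.

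Reflection arrangements, generalized root systems, $\vee$-systems and locus configurations share one very weak property:
\begin{itemize}
\item[(W)] \emph{The plane spanned by two non-orthogonal roots contains a third root.}
\end{itemize}
Here proportional roots are identified, and nothing is required about the position of the third root. We call a finite spanning set with this property a \emph{weak root system}, see Def.\ \ref{def:weak}. Our main result says that (W) alone forces the classical series.

\begin{theor}\label{main}
Let $V$ be a vector space of dimension $r\ge 90$ over a field $K$ of characteristic zero, with a nondegenerate symmetric or Hermitian form. Up to linear isomorphism and rescaling of the roots, an irreducible weak root system in $V$ is one of the following.
\begin{enumerate}
\item[(A)] The roots $e_i-e_j$, $0\le i<j\le r$.
\item[(M)] The roots $e_i-\zeta e_j$, $1\le i<j\le r$, $\zeta\in G$, together with $e_1,\ldots,e_k$. Here $G\ne\{1\}$ is a finite subgroup of $K^\times$ and $0\le k\le r$.
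\item[(O)] The roots $e_i-e_j$, $0\le i<j\le r+1$, modulo a vector $\sum_i c_ie_i$ with all $c_i\neq 0$ and $\sum_i c_i=0$.
\end{enumerate}
In each case the form is induced by a form for which the $e_i$ are pairwise orthogonal.
\end{theor}

Over $\CC$, the arrangements of types (A) and (M) are the restrictions of the reflection arrangements in the infinite series of Shephard and Todd, see \cite[Sect.\ 6.4]{OT}. Type (O) consists of the edges of an orthocentric set of $r+2$ points. The form may be indefinite and the roots may be isotropic. This generality is needed for the following consequence (see Thms.\ \ref{thm:vee} and \ref{thm:locus}).

\begin{corol}
In rank at least $90$,
\begin{enumerate}
\item every irreducible complex $\vee$-system belongs to one of the two families of Chalykh and Veselov \cite{CV},
\item every irreducible complex locus configuration is a root system of type $A$, $B$ or $D$ deformed in at most two coordinates.
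\end{enumerate}
\end{corol}

We deduce Thm.\ \ref{main} from a statement which holds in every characteristic.

\begin{theor}\label{gap}
Let $R$ be an irreducible weak root system over an arbitrary field. If a proper subspace contains at least $\frac{20}{21}|R|$ roots, then $R$ is of type \textup{(A)}, \textup{(M)} or \textup{(O)}.
\end{theor}

Condition (W) is of Sylvester--Gallai type. If no two roots are orthogonal, then Kelly's theorem \cite{Ke} gives $r\le 3$ in characteristic zero. The only external result used for Thm.\ \ref{main} is the fractional version of Kelly's theorem, due to Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY}, with the constant of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}. The closest predecessors of our counting arguments are the classifications of star-closed line systems \cite{CGSS}, where all angles are $60^\circ$ or $90^\circ$, and of copolar spaces \cite{Ha}. The majority argument in Lemma \ref{major} is the self-correction idea of Blum, Luby and Rubinfeld \cite{BLR}. The group $G$ is recovered as for Dowling geometries \cite{Do}; for an extremal characterization of the latter over $\CC$ see \cite{GNW}.

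Section \ref{prel} contains definitions and examples. In Section \ref{additive} we introduce additive functions on a weak root system. One such function of minimal support is studied in Section \ref{minimal}; it turns out to be a coordinate. The other coordinates are constructed in Section \ref{classif}, where both theorems are proved. Section \ref{appl} treats $\vee$-systems and locus configurations. We close with remarks on toric varieties and on the bound $90$, which we do not claim to be optimal.

\section{Preliminaries}\label{prel}

Let $K$ be a field with an automorphism $c\mapsto\bar c$ whose square is the identity; it may be the identity itself. Let $V$ be a $K$-vector space of dimension $r$ with a nondegenerate form $\ip{\cdot}{\cdot}$ which is linear in the first variable and satisfies $\ip yx=\overline{\ip xy}$.

\subsection{Weak root systems}
Let $R\subseteq V$ be a finite spanning set of pairwise non-proportional nonzero vectors, called \emph{roots}. A \emph{line} of $R$ is the set of all roots in the plane spanned by two distinct roots. A line is \emph{long} if it has at least three elements. Two distinct lines have at most one root in common.

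\begin{defin}\label{def:weak}
We call $R$ a \emph{weak root system} of rank $r$ if any two distinct roots $x,y$ with $\ip xy\ne0$ lie on a long line. It is \emph{irreducible} if it is not the disjoint union of two nonempty mutually orthogonal subsets.
\end{defin}

The kernels of the roots form an arrangement $\Ac(R)$ in $V^*$, and the lines of $R$ correspond to its intersections of codimension two. The definition only depends on this arrangement, so we may rescale the roots freely. We write
\[ N(x)=\{y\in R\mid \ip yx\ne0\} \]
and call the elements of $N(x)$ the \emph{neighbours} of $x$. Thus $x\in N(x)$ unless $x$ is isotropic.

\begin{examp}
(1) The normals of the mirrors of a finite irreducible unitary reflection group form a weak root system. Indeed, if $\ip xy\neq0$, then a reflection along $x$ maps $y$ to a third root of their line.

(2) In the generalized root systems of \cite{Se} and \cite{DF}, the axioms provide a root $y+cx$ with $c\ne0$ for any non-proportional roots $x,y$ with $\ip xy\neq0$.

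(3) For a Dunkl system \cite{CHL} with nonzero weights, flatness forces the projections onto the two roots of a line with two elements to commute. Hence these roots are orthogonal.
\end{examp}

\subsection{Classical systems}\label{ss:class}
Let $I$ be a finite ordered set with $|I|\ge3$. Equip $K^I$ with a form for which the standard basis is orthogonal and $q_i:=\ip{e_i}{e_i}\neq0$ for all $i$. For a finite subgroup $G\subseteq K^\times$ and $J\subseteq I$ let
\[ R(G,J)=\{e_i-\zeta e_j\mid i<j,\ \zeta\in G\}\cup\{e_j\mid j\in J\}, \]
where $J=\emptyset$ or $J=I$ if $G=\{1\}$. Let $U$ be the span of $R(G,J)$.

\begin{defin}
A weak root system is \emph{classical} if, up to isometry and rescaling of the roots, it is the image of some $R(G,J)$ in $U/\rad U$.
\end{defin}

If $G\ne\{1\}$, then $U=K^I$ and we are in type (M). If $G=\{1\}$ and $J=I$, then $U=K^I$, and putting $e_0=0$ for an extra index $0$ shows that we are in type (A). If $G=\{1\}$ and $J=\emptyset$, then $U^\perp$ is spanned by $\nu=\sum_i q_i^{-1}e_i$. We obtain type (A) if $\sum_i q_i^{-1}\neq0$, and type (O) with $\rad U=K\nu$ otherwise.

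\section{Additive functions}\label{additive}

From now on $R$ is an irreducible weak root system and $n=|R|$.

\begin{defin}
A function $f:R\to K$ is \emph{additive} if its restriction to each line extends to a linear form on the plane of this line.
\end{defin}

We extend additive functions to multiples of roots by $f(cx)=cf(x)$. They form a vector space containing the linear forms on $V$. In particular, $\ip{\cdot}{x}$ is a nonzero additive function with support $N(x)$ for every root $x$. The following obvious fact will be used throughout:
\begin{itemize}
\item[(Z)] \emph{On a line, an additive function vanishes identically or has at most one zero.}
\end{itemize}

\begin{lemma}\label{span}
Let $F$ be the support of a nonzero additive function.
\begin{enumerate}
\item The set $F$ spans $V$. Hence every root has a neighbour in $F$.
\item Every root outside $F$ lies on a line containing two elements of $F$. Hence an additive function is determined by its values on $F$.
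\end{enumerate}
\end{lemma}
\begin{proof}
For a root $x$ let $\Lambda(x)$ be the union of $\{x\}$ and all long lines through $x$, so that $N(x)\subseteq\Lambda(x)$. If $g$ is additive and $g(x)\neq0$, then by (Z) every long line through $x$ contains two elements of $\supp g$. Thus $\Lambda(x)$ lies in the span of $\supp g$.

Let $T$ be the set of roots $x$ such that $\Lambda(x)$ lies in the span of $F$. Then $F\subseteq T$. If $x\in T$ and $y\in N(x)$, then the choice $g=\ip{\cdot}{x}$ shows that $\Lambda(y)$ lies in the span of $N(x)$, so $y\in T$. Since $R$ is irreducible, $T=R$. As the form is nondegenerate, (1) follows. For (2), join a root outside $F$ to a neighbour in $F$. This line is long, and (Z) applies.
\end{proof}

\begin{lemma}\label{diff}
Let $f$ be a nonzero additive function with support $F$, and rescale the roots so that $f=1$ on $F$. For each $x\in F$ there is an injective map
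\[ N(x)\smallsetminus F\rightarrow F\smallsetminus\{x\},\quad p\mapsto a_p, \]
such that $p$ is proportional to $x-a_p$.
\end{lemma}
\begin{proof}
The line through $x$ and $p$ is long, and $p$ is its only element outside $F$. Let $a_p$ be any third element of this line. Then $f$ vanishes on $x-a_p$, so this vector is proportional to $p$. Distinct $p$ give distinct lines through $x$, and therefore distinct $a_p$.
\end{proof}

\section{A function of minimal support}\label{minimal}

Choose a nonzero additive function $f$ whose support $F$ has the least possible cardinality $d$. Rescale the roots so that $f=1$ on $F$. In this section we assume
\begin{equation}\label{sparse}
n\ge 21d,
\end{equation}
and we show that the Gram matrix of $F$ is constant apart from a few entries in each row.

By Lemma \ref{diff},
\[ \sum_{w\in R\smallsetminus F}|N(w)\cap F|=\sum_{x\in F}|N(x)\smallsetminus F|\le d(d-1). \]
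The sum on the left has at least $20d$ terms. So we may fix a root $w\notin F$ such that $\mu:=|N(w)\cap F|$ satisfies
\begin{equation}\label{mu}
d>20\mu.
\end{equation}
By Lemma \ref{span}, $\mu\ge1$. Let $g=\ip{\cdot}{w}$ and divide $R$ into four parts:
\begin{align*}
C&=\{f\ne0,\ g\ne0\}, & P&=\{f\ne0,\ g=0\},\\
Q&=\{f=0,\ g\ne0\}, & Z&=\{f=0,\ g=0\}.
\end{align*}
Thus $F=C\cup P$ and $|C|=\mu$.

\begin{lemma}\label{PQ}
An element of $P$ has at most $\mu$ neighbours in $Q$, and an element of $Q$ has at most $\mu$ neighbours in $P$.
\end{lemma}
\begin{proof}
Let $p\in P$ and $q\in Q$ be neighbours. Their line is long. By (Z), $q$ is the only zero of $f$ and $p$ is the only zero of $g$ on it, so all its other elements lie in $C$. At most $\mu$ lines through $p$, and at most $\mu$ lines through $q$, meet $C$.
\end{proof}

Call a line \emph{split} if it is of the form $\{u,p,q\}$ with $u\in C$, $p\in P$ and $q\in Q$. For $u\in C$ let $s(u)$ be the number of split lines through $u$.

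\begin{lemma}\label{split}
Let $u\in C$.
\begin{enumerate}
\item Each of $f$ and $g$ has fewer than $s(u)+\mu$ zeros in $N(u)$.
\item We have $|N(u)\cap Z|<\mu$.
\item We have $s(u)>8\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a line through $u$, each of $f$ and $g$ has at most one zero. Hence a long line through $u$ is split or contains a second element of $C$. So at most $\mu-1$ long lines through $u$ are not split. Every element of $N(u)\smallsetminus\{u\}$ lies on a long line through $u$, and split lines do not meet $Z$. This proves (1) and (2). By the minimality of $d$ and by (1),
\[ d\le|N(u)|<\mu+2(s(u)+\mu), \]
and (3) follows from \eqref{mu}.
\end{proof}

Now fix $u\in C$, and let $A$ be the set of elements of $P$ lying on split lines through $u$. Then $|A|=s(u)>8\mu$. For $a\in A$, the vector $u-a$ is proportional to the root $q_a\in Q$ on the line through $u$ and $a$. The map $a\mapsto q_a$ is injective.

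\begin{lemma}\label{major}
There is an additive function $\varphi$ such that for every root $x$,
\[ \ip xa=\varphi(x)\quad\text{for all but at most $2\mu$ elements } a\in A. \]
Moreover, $\varphi(x)=\ip xu$ for $x\in P$, $\varphi(x)=0$ for $x\in Q$, and $\varphi(x)\in\{0,\ip xu\}$ for $x\in Z$.
\end{lemma}
\begin{proof}
If $x\in P$, then $\ip xa=\ip xu$ unless $q_a$ is a neighbour of $x$. If $x\in Q$, then $\ip xa=0$ unless $a$ is a neighbour of $x$. In both cases Lemma \ref{PQ} allows at most $\mu$ exceptions.

If $x\in C$, then $x$ lies on a split line by Lemma \ref{split}(3). So $x$ is a linear combination of an element of $P$ and an element of $Q$, and $a\mapsto\ip xa$ is constant with at most $2\mu$ exceptions.

Let $x\in Z$. If $x$ has no neighbour in $A$, take $\varphi(x)=0$. Otherwise join $x$ to a neighbour in $A$. On this long line $g$ vanishes identically and $f$ vanishes only at $x$. Hence $x$ is a linear combination of two elements of $P$, and $\ip xa=\ip xu$ with at most $2\mu$ exceptions.

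This defines $\varphi$. Since $|A|>6\mu$, for any three roots there is an $a\in A$ such that $\varphi$ agrees with the linear form $\ip{\cdot}{a}$ on all three. Thus $\varphi$ is additive.
\end{proof}

\begin{propo}\label{gram}
There is a $\gamma=\bar\gamma\in K$ such that for each $x\in F$,
\[ \ip xa=\gamma\quad\text{for all but at most $4\mu$ elements } a\in F. \]
\end{propo}
\begin{proof}
Let $\psi=\ip{\cdot}{u}-\varphi$. The last assertion of Lemma \ref{major} gives
\begin{align*}
\supp\varphi&\subseteq C\cup\{x\in N(u)\mid g(x)=0\},\\
\supp\psi&\subseteq C\cup\{x\in N(u)\mid f(x)=0\}.
\end{align*}
By Lemma \ref{split}(1), both supports have fewer than $|A|+2\mu$ elements. The additive functions $\varphi$ and $\psi$ are not both zero, so $d<|A|+2\mu$, that is,
\begin{equation}\label{FA}
|F\smallsetminus A|<2\mu.
\end{equation}
Put $\gamma=\overline{\varphi(u)}$. For all but at most $2\mu$ elements $a\in A$ we have
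\[ \varphi(a)=\ip au=\overline{\ip ua}=\gamma. \]
Hence the support of $\varphi-\gamma f$ has fewer than $4\mu$ elements in $F$. Its part outside $F$ is contained in $N(u)\cap Z$, which has fewer than $\mu$ elements. Since $5\mu<d$, we conclude that $\varphi=\gamma f$. Evaluation at $u$ gives $\bar\gamma=\gamma$. The claim now follows from Lemma \ref{major} and \eqref{FA}.
\end{proof}

\section{The classification}\label{classif}

We keep the notation of Section \ref{minimal} and assume \eqref{sparse} up to and including Prop.\ \ref{classical}. For roots $x,y$ let
\[ h(x,y)=\ip xy-\gamma f(x)\overline{f(y)}. \]
Then $h(y,x)=\overline{h(x,y)}$, and $h_y:=h(\cdot,y)$ is additive. By Prop.\ \ref{gram}, for $y\in F$ we have
\begin{equation}\label{hy}
|F\cap\supp h_y|\le4\mu,\qquad (\supp h_y)\smallsetminus F=N(y)\smallsetminus F.
\end{equation}

\begin{lemma}\label{rankone}
Let $x,y,z\in F$ and $h(y,x)\ne0$. Then $h(x,x)\ne0$ and
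\[ h(y,z)=\frac{h(y,x)\,h(x,z)}{h(x,x)}. \]
\end{lemma}
\begin{proof}
Let $B$ be the set of elements of $F$ at which $h_x$ or $h_z$ is nonzero; then $|B|\le8\mu$. Since $h_y\ne0$, the minimality of $d$ together with \eqref{hy} and \eqref{mu} gives
\[ |N(y)\smallsetminus F|\ge d-4\mu>16\mu. \]
By Lemma \ref{diff}, each $p\in N(y)\smallsetminus F$ is proportional to $y-b_p$, with pairwise distinct $b_p\in F$. For more than $8\mu$ of these $p$ we have $b_p\notin B$. For such $p$,
\[ h_x(y-b_p)=h(y,x)\ne0, \]
so $p\in N(x)\smallsetminus F$. By Lemma \ref{diff} again, $y-b_p=c_p(x-a_p)$ with $c_p\in K$ and pairwise distinct $a_p\in F$. We can therefore choose $p$ such that $a_p\notin B$ as well. Applying $h_x$ and $h_z$ to the last equation yields
\[ h(y,x)=c_p\,h(x,x),\qquad h(y,z)=c_p\,h(x,z). \qedhere \]
\end{proof}

\begin{propo}\label{coord}
There are nonzero additive functions $f_i$ and scalars $q_i=\bar q_i\ne0$, indexed by a finite set $I$, such that
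\begin{equation}\label{diag}
\ip yz=\sum_{i\in I}q_i\,f_i(y)\overline{f_i(z)}\quad\text{for all } y,z\in R,
\end{equation}
and such that at most two of the $f_i$ are nonzero at any given root.
\end{propo}
\begin{proof}
By Lemma \ref{rankone}, if $x\in F$ and $h(x,x)=0$, then $h_x$ vanishes on $F$. On the remaining elements of $F$, the same lemma shows that $h(x,y)\ne0$ is an equivalence relation. Let $x_1,\ldots,x_l$ represent its classes and put
\[ f_0=f,\quad q_0=\gamma,\qquad f_i=h_{x_i},\quad q_i=h(x_i,x_i)^{-1}\quad(1\le i\le l). \]
Then \eqref{diag} holds for $y,z\in F$ and $I=\{0,\ldots,l\}$ by Lemma \ref{rankone}. Both sides are additive in $y$, and their conjugates are additive in $z$. So \eqref{diag} holds on $R\times R$ by Lemma \ref{span}(2).

At an element of $F$, at most one of $f_1,\ldots,f_l$ is nonzero. A root outside $F$ lies on a line through two elements of $F$, so at most two of $f_1,\ldots,f_l$ are nonzero there, while $f_0$ vanishes. Finally, remove the index $0$ if $\gamma=0$.
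\end{proof}

\begin{propo}\label{classical}
If \eqref{sparse} holds, then $R$ is classical.
\end{propo}
\begin{proof}
Equip $K^I$ with the diagonal form given by the $q_i$. Let $\iota(x)=(f_i(x))_{i\in I}$ for $x\in R$, and let $U$ be the span of $R':=\iota(R)$. If $\sum_x c_x\iota(x)=0$, then $\sum_x c_xx$ is orthogonal to all roots by \eqref{diag}, hence zero. So $\iota(x)\mapsto x$ extends to a surjective linear map $U\to V$ preserving the forms, and $V\cong U/\rad U$. In particular the elements of $R'$ are nonzero and pairwise non-proportional. Since $\iota$ is linear on lines, $R'$ satisfies (W). Further, $|I|\ge r\ge3$, because $r\le2$ would imply $d\ge\max\{1,n-1\}$ by (Z).

Each element of $R'$ has at most two nonzero coordinates. For $i\ne j$ let $G_{ij}$ be the finite set of all $\zeta\in K^\times$ such that $e_i-\zeta e_j$ is proportional to an element of $R'$. Then $G_{ji}=G_{ij}^{-1}$. Let $i,j,k$ be distinct, $\zeta\in G_{ij}$ and $\xi\in G_{jk}$. The vectors $e_i-\zeta e_j$ and $e_j-\xi e_k$ are not orthogonal. Up to scalars, the only further nonzero vector in their plane with at most two nonzero coordinates is $e_i-\zeta\xi e_k$. Thus
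\begin{equation}\label{gains}
G_{ij}G_{jk}\subseteq G_{ik}.
\end{equation}
The graph on $I$ whose edges are the pairs with $G_{ij}\ne\emptyset$ is connected, since $R$ is irreducible and all $f_i$ are nonzero. By \eqref{gains} it is complete. Fix an index $i_0$ and rescale the basis so that $1\in G_{i_0j}$ for all $j\ne i_0$. Then \eqref{gains} shows successively that $1\in G_{ij}$ for all $i\ne j$, that all $G_{ij}$ are equal to one set $G$, and that $G$ is a group.

So $R'=R(G,J)$ up to rescaling, for some $J\subseteq I$. If $G=\{1\}$ and $i\in J$, then the third root on the line through $e_i$ and $e_i-e_j$ must be $e_j$, whence $J=I$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{gap}]
A nonzero linear form vanishing on the given subspace is a nonzero additive function whose support has at most $n/21$ elements. So \eqref{sparse} holds. Apply Prop.\ \ref{classical} and Section \ref{ss:class}.
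\end{proof}

In characteristic zero we use the following result. It is the case of one-dimensional subspaces in the Sylvester--Gallai theorem of \cite{DGOS}.

\begin{theor}[Dvir, Garg, Oliveira, Solymosi]\label{SG}
Let $\delta>0$, and let $S$ be a set of $n\ge2$ pairwise non-proportional vectors in a complex vector space. Suppose that for each $x\in S$ there are at least $\delta(n-1)$ elements $y\in S\smallsetminus\{x\}$ such that the plane spanned by $x$ and $y$ contains a third element of $S$. Then the span of $S$ has dimension at most $4/\delta$.
\end{theor}

This holds over any field of characteristic zero, because a finitely generated field of characteristic zero embeds into $\CC$. By Section \ref{ss:class}, the next statement contains Thm.\ \ref{main}.

\begin{theor}\label{main2}
In characteristic zero, an irreducible weak root system of rank $r\ge90$ is classical.
\end{theor}
\begin{proof}
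Otherwise Prop.\ \ref{classical} gives $|N(x)|\ge d>n/21$ for every root $x$. By Lemma \ref{span}(1) we also have $|N(x)|\ge r\ge90$. Hence
\[ |N(x)\smallsetminus\{x\}|\ge\tfrac{89}{90}|N(x)|>\tfrac{n}{22}. \]
All these roots are joined to $x$ by long lines. Thm.\ \ref{SG} with $\delta=1/22$ gives $r\le88$, a contradiction.
\end{proof}

\section{$\vee$-systems and locus configurations}\label{appl}

In this section $K=\CC$ and the form is bilinear. In a classical system of rank at least $90$, for distinct $i,j,k\in I$ and $\zeta,\xi\in G$, the vectors
\begin{equation}\label{triple}
\beta=e_i-\zeta e_j,\qquad \beta'=e_i-\xi e_k,\qquad \alpha=\beta'-\beta
\end{equation}
represent a line with exactly three roots. (This also holds in type (O), since all coordinates of $\nu$ are nonzero.) We have $\ip\alpha\beta=-\zeta^2q_j$ and $\ip\alpha{\beta'}=\xi^2q_k$.

\subsection{$\vee$-systems}
Let $R\subseteq V$ be a finite set of pairwise non-proportional vectors such that $\sum_{\alpha\in R}\alpha\otimes\alpha$ is a nondegenerate form on $V^*$. Equip $V$ with the dual form, so that
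\begin{equation}\label{canon}
\sum_{\alpha\in R}\ip x\alpha\,\alpha=x\quad\text{for all }x\in V.
\end{equation}
Following \cite{Ve}, \cite{FV}, $R$ is a \emph{$\vee$-system} if
\begin{equation}\label{vee}
\sum_{\beta\in L}\ip\alpha\beta\,\beta\in\CC\alpha\quad\text{for every line $L$ and every }\alpha\in L.
\end{equation}
Here the scaling of the roots matters, but their signs do not.

\begin{theor}\label{thm:vee}
Up to linear isomorphism and signs, an irreducible complex $\vee$-system of rank $r\ge90$ is
\[ \{\sqrt{c_ic_j}\,(e_i-e_j)\mid 0\le i<j\le r\} \]
or the set of nonzero vectors among
\[ \sqrt{c_ic_j}\,(e_i\pm e_j),\quad 1\le i<j\le r,\qquad \sqrt{2c_i(c_i+b)}\,e_i,\quad 1\le i\le r, \]
for suitable $c_i\in\CC^\times$ and $b\in\CC$.
\end{theor}
\begin{proof}
For a line with two roots, \eqref{vee} says that they are orthogonal. So $R$ is a weak root system, and it is classical by Thm.\ \ref{main2}. The case $G=\{1\}$, $J=I$ does not occur, since \eqref{vee} fails at $e_i$ on the line represented by $e_i,e_j,e_i-e_j$.

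Write the tensor square of the root proportional to $e_i-\zeta e_j$ as $w_{ij}(\zeta)(e_i-\zeta e_j)^{\otimes2}$, so that $w_{ji}(\zeta^{-1})=\zeta^2w_{ij}(\zeta)$. Condition \eqref{vee} for \eqref{triple} reads
\[ w_{ij}(\zeta)\zeta^2q_j=w_{ik}(\xi)\xi^2q_k. \]
Thus $s_i:=w_{ij}(\zeta)\zeta^2q_j\ne0$ depends only on $i$. Exchanging $i$ and $j$ gives $s_iq_i=\zeta^2s_jq_j$ for all $\zeta\in G$. Hence $G\subseteq\{\pm1\}$, and $s_iq_i=\kappa^2$ for a constant $\kappa\ne0$. With $c_i=\kappa/q_i$ we obtain $w_{ij}(\zeta)=c_ic_j$. Let $S=\sum_ic_i$.

If $G=\{1\}$, the left hand side of \eqref{canon} equals $\kappa Sx$. So $S\ne0$, which excludes type (O), and $R$ is in the first family. If $G=\{\pm1\}$, let $w_i\,e_i^{\otimes2}$ be the tensor square of the root proportional to $e_i$, with $w_i=0$ for $i\notin J$. Then \eqref{canon} for $x=e_i$ reads $2c_i(S-c_i)+w_i=c_i/\kappa$. Hence $w_i=2c_i(c_i+b)$ with $b=\frac1{2\kappa}-S$.
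\end{proof}

These are the two families constructed in \cite{CV}.

\subsection{Locus configurations}
Let $R$ be a finite spanning set of pairwise non-proportional, non-isotropic vectors with positive integer multiplicities $m_\alpha$. Following \cite{CFV}, $R$ is a (linear) \emph{locus configuration} if for all $\alpha\in R$ and $1\le t\le m_\alpha$,
\begin{equation}\label{locus}
\sum_{\beta\ne\alpha}\frac{m_\beta(m_\beta+1)\ip\beta\beta\ip\alpha\beta^{2t-1}}{\ip\beta x^{2t+1}}=0\quad\text{on the hyperplane }\ip\alpha x=0.
\end{equation}
This does not depend on the scaling of the roots. Different lines through $\alpha$ contribute different poles, so \eqref{locus} holds for each such line separately.

\begin{theor}\label{thm:locus}
Let $R$ be an irreducible complex locus configuration of rank at least $90$. Then there are an integer $p\ge1$ and pairwise orthogonal vectors $e_i$ such that $q_i=\ip{e_i}{e_i}$ equals $1$ for all $i$, except for at most one index with $q_i=p\neq1$ and at most one with $q_i=-1-p$, and such that $R$ consists of
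\begin{enumerate}
\item the vectors $e_i-e_j$, $i<j$, or
\item the vectors $e_i\pm e_j$, $i<j$, and the vectors $e_i$ with multiplicities $l_i\ge0$, where $(2l_i+1)|q_i|$ is independent of $i$ and multiplicity $0$ means that $e_i$ is absent.
\end{enumerate}
The multiplicity of a root $e_i\pm e_j$ is $p$ if $q_i=q_j$, and $1$ otherwise.
\end{theor}
\begin{proof}
By \eqref{locus}, a line with two roots is an orthogonal pair. So $R$ is classical. As before, the line $\{e_i,e_j,e_i-e_j\}$ excludes the case $G=\{1\}$, $J=I$.

Let $M_{ij}(\zeta)=m_\beta(m_\beta+1)$ for $\beta=e_i-\zeta e_j$. Equation \eqref{locus} with $t=1$ for \eqref{triple} shows that
\[ s_i:=M_{ij}(\zeta)(q_i+\zeta^2q_j)\zeta^2q_j\ne0 \]
depends only on $i$. Exchanging $i$ and $j$ gives $s_iq_i=\zeta^6s_jq_j$. Hence $|G|$ divides $6$, and there is a constant $\kappa\ne0$ with
\begin{equation}\label{kappa}
q_iq_j(\zeta^2q_i+\zeta^4q_j)=\kappa/M_{ij}(\zeta)\quad\text{for all }\zeta\in G.
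\end{equation}
If $G$ contained the cube roots of unity, summation over them would give $0$ on the left and a positive multiple of $\kappa$ on the right. Thus $G\subseteq\{\pm1\}$, and $M_{ij}:=M_{ij}(\zeta)$ is independent of $\zeta$.

If $e_j-e_k$ has multiplicity at least $2$, then the equations with $t=1,2$ for \eqref{triple} give $q_j^2=q_k^2$. Since $e_j-e_k$ is not isotropic, $q_j=q_k$. So $M_{ij}=2$ whenever $q_i\ne q_j$. By \eqref{kappa} the $q_i$ take at most three values, so some value is repeated. After a common rescaling of the $e_i$ this value is $1$, and $\kappa=2p(p+1)$, where $p$ is the multiplicity of the corresponding roots. Any other value $q$ satisfies $q(q+1)=p(p+1)$, that is, $q=p\ge2$ or $q=-1-p$. It cannot be repeated, because this would give $Mq^3=p(p+1)$ with an integer $M\ge2$. In particular $\sum_iq_i^{-1}>0$, and type (O) does not occur.

Finally let $G=\{\pm1\}$. Equation \eqref{locus} with $t=1$ at $e_i-e_j$, in the plane of $e_i$ and $e_j$, is
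\[ \tfrac14(q_i^2-q_j^2)+l_i(l_i+1)q_i^2-l_j(l_j+1)q_j^2=0. \]
This means $(2l_i+1)^2q_i^2=(2l_j+1)^2q_j^2$.
\end{proof}

For the construction of such deformed root systems see \cite{CFV} and \cite{CV}.

\section{Further remarks}

\subsection{Toric varieties}
The only finite subgroups of $\RR^\times$ are $\{1\}$ and $\{\pm1\}$. So over the reals, types (A) and (M) are the arrangement of type $A_r$ and the arrangements between $D_r$ and $B_r$. These are crystallographic \cite{CH}, and the chambers of a crystallographic arrangement form a strongly symmetric smooth fan \cite[Thm.\ 4.3]{CRT}. Thm.\ \ref{main} thus produces simpliciality and integrality from (W):

\begin{corol}
Let $R$ be a real irreducible weak root system of rank at least $90$ which is not of type \textup{(O)}. Then, for a suitable lattice, the closed chambers of $\Ac(R)$ are the maximal cones of the fan of a strongly symmetric smooth toric variety.
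\end{corol}

Type (O) has to be excluded even for Euclidean forms. Take $q_1,\ldots,q_{r+1}>0$ and $q_0<0$ with $\sum_iq_i^{-1}=0$. Then the roots join the vertices and the orthocentre of an orthocentric simplex, and some chambers are cones over products of two simplices of positive dimension.

\subsection{The bound on the rank}
The root system $E_8$ shows that $90$ cannot be replaced by a number smaller than $9$. It seems likely that $9$ is the correct bound, but our method does not reach the ranks from $9$ to $89$. There Thm.\ \ref{gap} only shows that a non-classical system has more than $|R|/21$ roots outside each proper subspace. In rank three every complex Sylvester--Gallai configuration is a weak root system, so a classification in all ranks would have to include these.

\subsection{Positive characteristic}
Representatives of all one-dimensional subspaces of $\FF_q^r$ form an irreducible weak root system for any nondegenerate form, and for large $r$ it is not classical. So the assumption on the characteristic cannot be removed from Thm.\ \ref{main}, although Thm.\ \ref{gap} does not need it.

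\begin{thebibliography}{BDWY}

\bibitem[BDWY]{BDWY}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff, \emph{Fractional Sylvester--Gallai theorems}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013).

\bibitem[BLR]{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993).

\bibitem[BPV]{BPV}
M.~de~Borbon, D.~Panov, and A.~P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem[CGSS]{CGSS}
P.~J. Cameron, J.-M. Goethals, J.~J. Seidel, and E.~E. Shult, \emph{Line graphs, root systems, and elliptic geometry}, J. Algebra \textbf{43} (1976).

\bibitem[CFV]{CFV}
O.~A. Chalykh, M.~V. Feigin, and A.~P. Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. \textbf{206} (1999).

\bibitem[CV]{CV}
O.~A. Chalykh and A.~P. Veselov, \emph{Locus configurations and $\vee$-systems}, Phys. Lett. A \textbf{285} (2001).

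\bibitem[CHL]{CHL}
W.~Couwenberg, G.~Heckman, and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005).

\bibitem[CH]{CH}
M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[CM]{CM}
M.~Cuntz and B.~M\"uhlherr, \emph{A classification of generalized root systems}, Arch. Math. (Basel) \textbf{123} (2024).

\bibitem[CRT]{CRT}
M.~Cuntz, Y.~Ren, and G.~Trautmann, \emph{Strongly symmetric smooth toric varieties}, arXiv:1108.1886.

\bibitem[DF]{DF}
I.~Dimitrov and R.~Fioresi, \emph{Generalized root systems}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).

\bibitem[Do]{Do}
T.~A. Dowling, \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973).

\bibitem[DGOS]{DGOS}
Z.~Dvir, A.~Garg, R.~Oliveira, and J.~Solymosi, \emph{Rank bounds for design matrices with block entries and geometric applications}, Discrete Anal. (2018), Paper No.~5.

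\bibitem[FV]{FV}
M.~V. Feigin and A.~P. Veselov, \emph{On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. Ser. 2 \textbf{224} (2008).

\bibitem[Fin]{Fin}
\emph{Finiteness theorem for the irreducible real $\vee$-systems}, arXiv:2612.24131.

\bibitem[GNW]{GNW}
J.~Geelen, P.~Nelson, and Z.~Walsh, \emph{Excluding a line from $\mathbb C$-representable matroids}, arXiv:2101.12000.

\bibitem[Ha]{Ha}
J.~I. Hall, \emph{Classifying copolar spaces and graphs}, Quart. J. Math. Oxford Ser. (2) \textbf{33} (1982).

\bibitem[Ke]{Ke}
L.~M. Kelly, \emph{A resolution of the Sylvester--Gallai problem of J.-P. Serre}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem[OT]{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss., vol. 300, Springer, 1992.

\bibitem[Se]{Se}
V.~Serganova, \emph{On generalizations of root systems}, Comm. Algebra \textbf{24} (1996).

\bibitem[ST]{ST}
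G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954).

\bibitem[Ve]{Ve}
A.~P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999).

\end{thebibliography}

\end{document}
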